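\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ty}{\operatorname{ty}}

\begin{document}

\title{Splitting $k$-graphs to realize classifiable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $k$, which stably finite classifiable $C^*$-algebras of real rank zero are Morita equivalent to the $C^*$-algebra of a row-finite $k$-graph. For $k\geq 3$ all of them are, and for $k=2$ the only obstruction is torsion in $K_1$. The construction resembles the in-splitting move of Eckhardt, Fieldhouse, Gent, Gillaspy, Gonzales and Pask, but lets the copies of a vertex carry labels in a module. The resulting $k$-graphs have no periodic paths. We deduce that a stably finite classifiable $C^*$-algebra has a $C^*$-diagonal with totally disconnected spectrum if and only if it has real rank zero, and that it is then the $C^*$-algebra of an untwisted principal ample groupoid.
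\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $C^*$-algebra is called \emph{classifiable} if it is separable, simple, nuclear and $\mathcal Z$-stable and satisfies the Universal Coefficient Theorem. Unital classifiable algebras are determined by their $K$-theory and traces \cite{GLN,EGLN,TWW,CETWW}. Once a class of algebras has been classified, one would like concrete models for its members, and directed graphs give some of the simplest. However, a simple graph algebra is either AF or purely infinite \cite{KPR}. Among stably finite simple algebras, graphs therefore model the AF algebras \cite{Drinen} and nothing else.

The higher-rank graphs, or $k$-graphs, of Kumjian and Pask \cite{KP} reach further, and it has been an open problem to say how far. On the stably finite side the main result is due to Pask, Raeburn, R\o rdam and Sims \cite{PRRS}. Their rank-2 Bratteli diagrams give simple A$\mathbb T$ algebras of real rank zero, including the irrational rotation algebras up to Morita equivalence. In all of these examples $K_0$ and $K_1$ are torsion-free and have the same rank. Other families appear in \cite{KPS,ES}. As far as we know, it was not known whether every simple A$\mathbb T$ algebra of real rank zero is Morita equivalent to a $k$-graph algebra, nor which torsion groups can occur in the stably finite case.

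The same gap appears if one asks only for a groupoid model with totally disconnected unit space. Putnam \cite{Putnam} found principal models of this kind for the unital stably finite classifiable algebras of real rank zero whose $K$-groups are torsion-free. Deeley, Putnam and Strung \cite{DPS} allowed torsion in $K_1$ and a torsion direct summand in $K_0$, at the price of a unit space of positive dimension. Li \cite{Li} found a $C^*$-diagonal in every stably finite classifiable algebra. His unit spaces also have positive dimension in general, and he uses a twist to produce torsion in $K_0$.

In this paper we solve both problems for stably finite classifiable algebras $A$ of real rank zero. Theorem \ref{thm:main} says that $A$ is Morita equivalent to the $C^*$-algebra of a row-finite, source-free $k$-graph if and only if
\begin{itemize}
\item $k=1$ and $A$ is AF; or
\item $k=2$ and $K_1(A)$ is torsion-free; or
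\item $k\geq3$.
\end{itemize}
The first line is the classical result recalled above. Theorem \ref{thm:diagonal} says that $A$ is isomorphic to the $C^*$-algebra of a principal ample groupoid, and that real rank zero is necessary for this. We do not treat simple $k$-graph algebras of nonzero real rank. Nor do we treat purely infinite algebras, for which see \cite{Spielberg,CFH,Pask}.

Our construction has a parallel in the paper \cite{moves} of Eckhardt, Fieldhouse, Gent, Gillaspy, Gonzales and Pask on moves preserving Morita equivalence. Their in-splitting move replaces a vertex by two copies, and their pairing condition ensures that one and the same splitting is compatible with every color, so that the factorization rule survives. We work with an object which is not yet a graph, namely an abelian group with commuting endomorphisms. Splitting it produces a genuine $2$-graph, and the homology of the group becomes the $K$-theory of the graph. Three ideas are borrowed. Writing prescribed groups as the kernel and cokernel of $1-x$ on a torsion-free group goes back to R\o rdam \cite{Rordam95}. Permuting parallel edges to remove periodicity comes from \cite{PRRS}. Using matrix algebras of coprime sizes to obtain regularity comes from \cite{BKR}.

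The paper is organized as follows. Section \ref{sec:notation} fixes notation and states the results that we quote. Sections \ref{sec:split} and \ref{sec:merge} each introduce one operation. Section \ref{sec:split} treats \emph{splitting}, whose output is a $2$-graph (Theorem \ref{thm:splitKG}). Section \ref{sec:merge} treats \emph{merging}, which combines $l$ such $2$-graphs. We first check that the output is an $(l+1)$-graph (Theorem \ref{thm:mergeKG}). We then show that its $C^*$-algebra is classifiable (Theorem \ref{thm:mergeClass}) and compute its homology (Theorem \ref{thm:mergeH}). In Section \ref{sec:real} we choose the input so as to obtain a given invariant. Section \ref{sec:rank} shows that rank $2$ cannot produce torsion in $K_1$, and Section \ref{sec:diag} contains the application to diagonals.

\section{Notation}\label{sec:notation}

We take $0\in\N$. It will be convenient to number the colors of a $k$-graph from $0$ to $k-1$, so the generators of $\N^k$ are $e_0,\dots,e_{k-1}$. We write $|n|$ for the sum of the coordinates of $n\in\N^k$, and $\Z X$ for the free abelian group on a set $X$.

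A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^n=d^{-1}(n)$, and $v\Lambda^n$ for the elements of $\Lambda^n$ with range $v\in\Lambda^0$. \emph{All of our $k$-graphs are row-finite and source-free}, that is, each $v\Lambda^n$ is finite and nonempty. To specify a $2$-graph it suffices to give a directed graph with edges of two colors, together with a bijection, preserving ranges and sources, between the two-colored paths of length two in one color order and those in the other \cite[Section 6]{KP}. For three or more colors an associativity condition is also needed \cite{HRSW}.

The algebra $C^*(\Lambda)$ is universal for partial isometries $t_\lambda$ such that the $p_v=t_v$, $v\in\Lambda^0$, are mutually orthogonal projections and
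\[
t_\lambda t_\mu=t_{\lambda\mu},\qquad t_\lambda^*t_\lambda=p_{s(\lambda)},\qquad p_v=\sum_{\lambda\in v\Lambda^n}t_\lambda t_\lambda^* .
\]
It is nuclear and satisfies the UCT. It is also the $C^*$-algebra of the amenable ample groupoid
\[
\G_\Lambda=\{(\xi,m-n,\zeta):\xi,\zeta\in\Lambda^\infty,\ \sigma^m\xi=\sigma^n\zeta\},
\]
where $\Lambda^\infty$ is the infinite path space and the $\sigma^n$ are the shift maps \cite{KP}. The projection $t_\lambda t_\lambda^*$ is the indicator function of the set $Z(\lambda)$ of infinite paths beginning with $\lambda$.

\begin{definition}
A $k$-graph $\Lambda$ is \emph{principal} if $\sigma^m\xi\neq\sigma^n\xi$ for all $\xi\in\Lambda^\infty$ and all $m\ne n$. Equivalently, $\G_\Lambda$ has trivial isotropy. A set $H\subseteq\Lambda^0$ is \emph{hereditary and saturated} if, for every vertex $v$ and color $i$, we have $v\in H$ exactly when $s(v\Lambda^{e_i})\subseteq H$.
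\end{definition}

\begin{lemma}\label{lem:simple}
If $\Lambda$ is principal and its only hereditary and saturated sets are $\emptyset$ and $\Lambda^0$, then $C^*(\Lambda)$ is simple.
\end{lemma}

\begin{proof}
For $\xi\in\Lambda^\infty$, the set of $v$ such that $v\Lambda\xi(n)=\emptyset$ for all $n$ is hereditary and saturated. It omits $\xi(0)$, so it is empty. Thus $\Lambda$ is cofinal, and \cite[Proposition 4.8]{KP} applies.
\end{proof}

Define commuting endomorphisms $M_i$ of $\Z\Lambda^0$ by $M_iv=\sum_{e\in v\Lambda^{e_i}}s(e)$. Let $H_*(\Lambda)$ be the homology of the Koszul complex of $1-M_0,\dots,1-M_{k-1}$. In particular $H_0(\Lambda)=\Z\Lambda^0/\sum_i\operatorname{im}(1-M_i)$.

\begin{theorem}[{\cite[Theorem 3.15 and Proposition 3.16]{Evans}}]\label{thm:evans}
There is a spectral sequence converging to $K_*(C^*(\Lambda))$ with $E^2_{pq}=H_p(\Lambda)$ for $q$ even and $E^2_{pq}=0$ for $q$ odd. If $k=2$, then $K_1(C^*(\Lambda))\cong H_1(\Lambda)$.
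\end{theorem}

This is Kasparov's spectral sequence for the dual $\Z^k$-action on the AF algebra $C^*(\Lambda)\rtimes\mathbb T^k$. Its edge map is induced by the inclusion of that algebra in its crossed product, and so by Takai duality it is the map $H_0(\Lambda)\to K_0(C^*(\Lambda))$, $v\mapsto[p_v]$. If $H_p(\Lambda)=0$ for all $p\ge2$, this map is therefore an isomorphism, and $K_1(C^*(\Lambda))\cong H_1(\Lambda)$.

For a unital $C^*$-algebra $A$, let $\Tr(A)$ be the simplex of tracial states and $\rho:K_0(A)\to\Aff(\Tr(A))$ the pairing. Classifiability, stable finiteness and real rank zero are invariant under Morita equivalence of separable algebras.

\begin{theorem}\label{thm:class}
Let $A$ and $A'$ be unital, stably finite and classifiable.
\begin{enumerate}
\item \cite{Rordam04} The algebra $A$ has stable rank one. A nonzero $g\in K_0(A)$ is positive if and only if $\rho(g)$ is strictly positive. Moreover, $A$ has real rank zero if and only if $\rho(K_0(A))$ is dense in $\Aff(\Tr(A))$.
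\item \cite{GLN,EGLN,TWW,CETWW} If the invariants $(K_0,[1],K_1,\Tr,\rho)$ of $A$ and $A'$ are isomorphic, then $A\cong A'$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:rr0}
Suppose that $A$ as above has real rank zero. Part (1) has two standard consequences \cite{EHS,Goodearl}. First, $\Tr(A)$ is the state space of $(K_0(A),K_0(A)^+,[1])$. Second, $K_0(A)$ modulo torsion is a simple dimension group which is not cyclic.
\end{remark}

Finally, if $\G$ is a principal \'etale groupoid with compact unit space, then the tracial states on its reduced $C^*$-algebra, twisted or not, are obtained by composing the conditional expectation onto $C(\G^{(0)})$ with the invariant probability measures \cite{Renault,Kumjian}.

\section{Splitting}\label{sec:split}

We begin by describing in-splitting \cite[Section 3]{moves} in terms of matrices. Suppose that $\Lambda_I$ is obtained from $\Lambda$ by splitting $v$ into $v^1$ and $v^2$. Let $\theta:\Z\Lambda^0\to\Z\Lambda_I^0$ send $v$ to $v^1+v^2$ and fix the other vertices. Let $\pi_i:\Z\Lambda_I^0\to\Z\Lambda^0$ send a vertex to the sum of the sources, in $\Lambda$, of the edges of color $i$ assigned to it. Then the matrices $M_i$ are $\pi_i\theta$ for $\Lambda$ and $\theta\pi_i$ for $\Lambda_I$. A single map $\theta$ serves for all colors, and the pairing condition gives $\pi_i\theta\pi_j=\pi_j\theta\pi_i$, which makes the new matrices commute.

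Only the matrices $\theta\pi_i$ of the output need to be nonnegative. We will therefore replace $\Z\Lambda^0$ by a module $E$ over $R=\Z[x^{\pm1}]$, and take $\pi_0=\pi$ and $\pi_1=x\pi$ for a suitable map $\pi$ into $E$.

\begin{definition}\label{def:window}
Let $N$ be a countable $R$-module which is torsion-free as an abelian group. Put
\[
E=R\oplus N,\qquad \V=\{(x^t,y):t\in\Z,\ y\in N\}\subseteq E,\qquad o=(1,0).
\]
We call $t$ the \emph{position} of $(x^t,y)$. Write $[v]$ for the generator of $\Z\V$ corresponding to $v\in\V$, and define the surjection $\pi:\Z\V\to E$ by $\pi[v]=v$.

A \emph{window} of width $w$ is a finite set $V\subseteq\V$ which contains $x^to$ for all $|t|\le w$, and all of whose elements have position in $[-w,w]$. Let $W(V)$ be the subgroup of $E$ generated by $V\cup xV$. A \emph{lift over $V$} of an $R$-linear map $\varphi:E\to E$ is a group homomorphism $\theta:W(V)\to\Z\V$ such that
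\begin{enumerate}
\item[(L1)] $\pi\theta=\varphi$ on $W(V)$;
\item[(L2)] for $v\in V\cup xV$, the coefficients of $\theta(v)$ are nonnegative, and that of $[o]$ is positive;
\item[(L3)] for $v\in V\cup xV$, the support of $\theta(v)$ depends only on the position of $v$.
\end{enumerate}
\end{definition}

One should think of the elements $(1,y)$ as copies of the vertex $o$, labelled by $y\in N$. Every finite subset of $\V$ lies in a window.

\begin{example}
Let $N=\Z$, with $x$ acting trivially, and put $u^\pm=(1,\pm1)$ and $V=\{o,u^+\}$. The map $\varphi(r,y)=((4+4x^{-1})r,y)$ has the lift
\begin{align*}
\theta(o)&=4[x^{-1}o]+2[o]+[u^+]+[u^-], & \theta(xo)&=4[xo]+2[o]+[u^+]+[u^-],\\
\theta(u^+)&=4[x^{-1}o]+[o]+2[u^+]+[u^-], & \theta(xu^+)&=4[xo]+[o]+2[u^+]+[u^-].
\end{align*}
The two columns will list the edges of colors $0$ and $1$. The relation $u^+-o=xu^+-xo$ forces the two copies $o$ and $u^+$ to differ in the same way in both colors. This is the counterpart of the pairing condition.
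\end{example}

For $p\in\N[x^{\pm1}]$ and an $R$-linear map $\psi:E\to N$, define
\[
\varphi_{p,\psi}:E\to E,\qquad \varphi_{p,\psi}(r,y)=(pr,\psi(r,y)).
\]
It is essential that the constant in the next lemma does not depend on $\psi$.

\begin{lemma}\label{lem:lift}
For each window $V$, of width $w$, there is a constant $K$ with the following property. If $p\in\N[x^{\pm1}]$ and the coefficient of $x^{-t}$ in $p$ exceeds $K$ for all $-w\le t\le w+1$, then $\varphi_{p,\psi}$ has a lift over $V$ for every $\psi$.
\end{lemma}

\begin{proof}
The group $W(V)$ is finitely generated and torsion-free. Choose a basis $\omega_1,\dots,\omega_h$, with coordinate functions $c_1,\dots,c_h$. Choose an integer $C$ with $C>|c_i(v)|$ for all $i$ and all $v\in V\cup xV$, and put $K=3Ch$.

Let $\iota:R\to\Z\V$ be the additive map with $\iota(x^t)=[x^to]$, and put $u_i^\pm=(1,\pm\psi(\omega_i))$. For $\omega=(r,y)\in W(V)$, define
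\[
\theta(\omega)=\iota(pr)+\sum_i c_i(\omega)\big([u_i^+]-[o]\big)+C\,r(1)\sum_i\big([u_i^+]+[u_i^-]-2[o]\big).
\]
This is additive in $\omega$. The map $\pi$ sends the three terms to $(pr,0)$, $(0,\psi(\omega))$ and $0$, which proves (L1). If $v\in V\cup xV$ has position $t$, then
\[
\theta(v)=\Big(\iota(px^t)-\big(2Ch+\textstyle\sum_ic_i(v)\big)[o]\Big)+\sum_i(C+c_i(v))[u_i^+]+C\sum_i[u_i^-].
\]
The coefficient of $[o]$ in $\iota(px^t)$ exceeds $3Ch$. So the first bracket is nonnegative and has the same support as $\iota(px^t)$, which includes $o$. The remaining coefficients are positive. This proves (L2) and (L3).
\end{proof}

We call a polynomial $p$ as in Lemma \ref{lem:lift} \emph{large for $V$}. Given finitely many windows, every sufficiently large integer equals $p(1)$ for some $p$ which is large for all of them.

By a \emph{Bratteli diagram} $\B$ we mean finite nonempty sets $B_0,B_1,\dots$, called levels, and for each $n$ a finite set of edges $f$ with $r(f)\in B_n$ and $s(f)\in B_{n+1}$. We require that each $b\in B_n$ is joined to each $b'\in B_{n+1}$ by at least one edge.

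\begin{definition}\label{def:split}
A \emph{splitting system} over $\B$ with module $N$ consists of windows $V_0,V_1,\dots$ and, for each edge $f$ with $r(f)\in B_n$, an $R$-linear map $\varphi_f:E\to E$ together with a lift $\theta_f$ over $V_n$ which takes values in $\Z V_{n+1}$.

The system is \emph{exhaustive} if for each $n$ and each $y\in E$ the following holds for all sufficiently large $n'$: for every path $f_1\cdots f_a$ with range in $B_n$ and source in $B_{n'}$, we have $\varphi_{f_a}\cdots\varphi_{f_1}(y)\in\pi(\Z V_{n'})$.

The \emph{split graph} has vertex set $\bigsqcup_nB_n\times V_n$. For an edge $f$ with $r(f)\in B_n$ and for $i\in\{0,1\}$, the number of edges of \emph{type} $f$ and color $i$ with range $(r(f),v)$ and source $(s(f),v')$ is the coefficient of $[v']$ in $\theta_f(x^iv)$.
\end{definition}

\begin{theorem}\label{thm:splitKG}
The split graph is the skeleton of a $2$-graph $\Gamma$ on which the type of an edge extends to a functor $\ty$ from $\Gamma$ to the path category of $\B$.
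\end{theorem}

\begin{proof}
By (L2), each vertex receives a finite, nonzero number of edges of each color. Fix a path $fg$ in $\B$ and a vertex $(r(f),v)$. Consider the paths with this range which consist of an edge of type $f$ and color $i$, followed on the right by an edge of type $g$ and color $j$. Since $\theta_g$ is additive, (L1) shows that the number of them with source $(s(g),v'')$ is the coefficient of $[v'']$ in
\[
\theta_g\big(x^j\pi\theta_f(x^iv)\big)=\theta_g\big(\varphi_f(x^{i+j}v)\big).
\]
This number is the same for $(i,j)=(0,1)$ and $(i,j)=(1,0)$. Choose a bijection between the two sets of paths for each $f,g,v,v''$. Together these bijections define a $2$-graph. Each commuting square preserves the sequence of types, so $\ty$ is well defined.
\end{proof}

\section{Merging}\label{sec:merge}

The proof of Theorem \ref{thm:splitKG} does not work with three colors, because arbitrary bijections need not be associative. Instead we combine several $2$-graphs, each of which is responsible for one new color. At the same time we replace each edge by a family of parallel edges, which the colors permute.

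\begin{definition}\label{def:merge}
Let $\Gamma_1,\dots,\Gamma_l$ be $2$-graphs obtained from splitting systems $(V_n^j,\varphi_f^j,\theta_f^j)$ with modules $N_j$, all over the same diagram $\B$. For each edge $f$ with $r(f)\in B_n$, fix an integer $m_f\ge n+2$, the \emph{modulus} of $f$. Put $Z_f=(\Z/m_f\Z)^{l+1}$, with coordinates numbered from $0$ to $l$. For $n=(n_0,\dots,n_l)\in\N^{l+1}$, write $\bar n=(0,n_1,\dots,n_l)$.

Let $\Lambda^n$ be the set of tuples $(\gamma_1,\dots,\gamma_l;z_1,\dots,z_{|n|})$ such that
\begin{enumerate}
\item $\gamma_j\in\Gamma_j$ has degree $(|n|-n_j,\,n_j)$;
\item all of the $\gamma_j$ have the same type $f_1\cdots f_{|n|}$;
\item $z_a\in Z_{f_a}$ for each $a$.
\end{enumerate}
We call $z_a$ the $a$th \emph{label}. The elements of $\Lambda^0$ are the tuples $(b,v_1,\dots,v_l)$ with $b$ in some level $B_h$ and $v_j\in V_h^j$; we say that such a vertex lies \emph{over $b$} and \emph{in level $h$}. Ranges and sources are taken in the coordinates $\gamma_j$. If $(\gamma;z)\in\Lambda^n$ and $(\gamma';z')$ are composable, define
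\[
(\gamma;z)(\gamma';z')=(\gamma_1\gamma_1',\dots,\gamma_l\gamma_l';\ z,\ z'+\bar n),
\]
where $\bar n$ is added to each label of $z'$. We call $\Lambda=\bigsqcup_n\Lambda^n$ the \emph{merger} of $\Gamma_1,\dots,\Gamma_l$.
\end{definition}

\begin{theorem}\label{thm:mergeKG}
The merger $\Lambda$ is a principal $(l+1)$-graph.
\end{theorem}

\begin{proof}
Composition is associative because $n\mapsto\bar n$ is additive. Let $(\gamma;z)\in\Lambda^{n+n'}$. Each $\gamma_j$ factors uniquely into paths of degrees $(|n|-n_j,n_j)$ and $(|n'|-n'_j,n'_j)$. The first factors all have type $f_1\cdots f_{|n|}$, and the second factors likewise have a common type. The labels of the first factor must be $z_1,\dots,z_{|n|}$, and those of the second must be the remaining labels minus $\bar n$. So the factorization exists and is unique.

Identify the free abelian group on the vertices in level $h$ with $\Z B_h\otimes\Z V_h^1\otimes\dots\otimes\Z V_h^l$. An edge of color $i$ in $\Lambda$ has color $1$ in $\Gamma_j$ if $j=i$, and color $0$ otherwise. Hence
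\begin{equation}\label{eq:Mi}
M_i(b,v_1,\dots,v_l)=\sum_{r(f)=b}m_f^{l+1}\;s(f)\otimes\theta_f^1(x^{\delta_{i1}}v_1)\otimes\dots\otimes\theta_f^l(x^{\delta_{il}}v_l).
\end{equation}
In particular $\Lambda$ is row-finite and source-free.

Extending a path on the right does not change its existing types or labels. So an infinite path $\xi$ has well-defined types $f_1,f_2,\dots$ and labels $z_1,z_2,\dots$, and $\sigma^n\xi$ has the labels $z_a-\bar n$ for $a>|n|$. Suppose that $\sigma^n\xi=\sigma^{n'}\xi$. Comparing levels gives $|n|=|n'|$. Comparing labels gives $\bar n\equiv\bar n'$ modulo $m_{f_a}$ for all large $a$. Since $m_{f_a}\to\infty$, we have $\bar n=\bar n'$, and therefore $n=n'$.
\end{proof}

Let $P\in C^*(\Lambda)$ be the sum of the finitely many projections $p_v$ with $v$ in level $0$.

\begin{theorem}\label{thm:mergeClass}
If $\Lambda$ is a merger, then $C^*(\Lambda)$ is simple and $PC^*(\Lambda)P$ is classifiable.
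\end{theorem}

\begin{proof}
Let $H\subseteq\Lambda^0$ be nonempty, hereditary and saturated. Consider a vertex $u=(b,v_1,\dots,v_l)$, and let $t\in\Z^l$ list the positions of the $v_j$. By \eqref{eq:Mi} and (L3), the set $s(u\Lambda^{e_i})$ depends only on $b$ and the vector $(t_j+\delta_{ij})_j$. Taking $i=0$ shows that whether $u\in H$ depends only on $b$ and $t$. Comparing color $i\geq 1$ at $t$ with color $0$ at $(t_j+\delta_{ij})_j$ shows that the answer is the same at neighboring positions. The positions of the vertices over $b$ form a box in $\Z^l$, so $H$ contains all or none of the vertices over $b$.

If $H$ meets level $h$, then it contains a vertex over each element of $B_{h+1}$, and hence all of level $h+1$. Thus $H$ contains all sufficiently high levels, and by saturation $H=\Lambda^0$. Lemma \ref{lem:simple} shows that $C^*(\Lambda)$ is simple.

It remains to prove that $PC^*(\Lambda)P$ is $\mathcal Z$-stable. Let $F_a$ be the span of the elements $t_\mu t_\nu^*$ such that $\mu$ and $\nu$ have ranges in level $0$ and a common source in level $a$. The spaces $F_a$ increase with $a$, and their union is dense in $PC^*(\Lambda)P$.

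Fix $a$, and choose $n$ with $|n|>a$. For $m\ge2$ and $i\in\Z/m\Z$, let $\Lambda(n,m,i)$ consist of the paths of degree $n$, with range in level $0$, whose $(a+1)$st type has modulus $m$ and whose $(a+1)$st label has $0$th coordinate $i$. Write $\lambda^{[h]}$ for the result of changing that coordinate to $h$, and put
\[
U^m_{hi}=\sum_{\lambda\in\Lambda(n,m,i)}t_{\lambda^{[h]}}t_\lambda^* .
\]
Since $(\lambda\lambda')^{[h]}=\lambda^{[h]}\lambda'$, the Cuntz--Krieger relations show that this sum is unchanged when $n$ increases. So it is independent of $n$. Distinct paths of the same degree have orthogonal range projections. Hence the $U^m_{hi}$ are matrix units for a unital homomorphism from a finite direct sum $\bigoplus_mM_m(\mathbb C)$, with all $m\geq2$, into $PC^*(\Lambda)P$.

Let $u^m_{hi}=\sum_et_{e^{[h]}}t_e^*$, where $e$ runs over the edges of color $0$ with range in level $a$ and modulus $m$ whose label has $0$th coordinate $i$. Let $\mu$ have range in level $0$ and source in level $a$, and compute $U^m_{hi}$ using $n=d(\mu)+e_0$. Composition never changes the $0$th coordinate of a label, so $(\mu e)^{[h]}=\mu e^{[h]}$. It follows that
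\[
U^m_{hi}t_\mu=t_\mu u^m_{hi}\qquad\text{and}\qquad t_\mu^*U^m_{hi}=u^m_{hi}t_\mu^* .
\]
Therefore the $U_{hi}^m$ commute with $F_a$. This shows that $PC^*(\Lambda)P$ is approximately divisible in the sense of \cite{BKR}, and separable approximately divisible algebras are $\mathcal Z$-stable \cite[Theorem 2.3]{TW}.
\end{proof}

Put $E_j=R\oplus N_j$ and $D_n=\Z B_n\otimes E_1\otimes\dots\otimes E_l$, with all tensor products taken over $\Z$. Let $x_j$ denote the action of $x$ on the factor $E_j$, and let $H_*(D_n)$ be the Koszul homology of $1-x_1,\dots,1-x_l$. The maps
\[
\Phi_n:D_n\to D_{n+1},\qquad \Phi_n(b\otimes y_1\otimes\dots\otimes y_l)=\sum_{r(f)=b}m_f^{l+1}\,s(f)\otimes\varphi_f^1(y_1)\otimes\dots\otimes\varphi_f^l(y_l),
\]
commute with each $x_j$. The next theorem says that, as with in-splitting, passing to copies of the vertices has not changed the homology.

\begin{theorem}\label{thm:mergeH}
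If the splitting systems are exhaustive, then $H_*(\Lambda)\cong\varinjlim(H_*(D_n),\Phi_{n*})$. In degree $0$, the vertex $(b,v_1,\dots,v_l)$ corresponds to the class of $b\otimes v_1\otimes\dots\otimes v_l$.
\end{theorem}

\begin{proof}
Let $C_n$ be the free abelian group on the vertices in level $n$, and let $\Pi_n=1\otimes\pi\otimes\dots\otimes\pi:C_n\to D_n$. Put $x_0=1$. By \eqref{eq:Mi} and (L1),
\begin{equation}\label{eq:intertwine}
\Pi_{n+1}M_i=\Phi_nx_i\Pi_n\qquad(0\le i\le l).
\end{equation}
So the $\Pi_n$ induce a map from $\varinjlim(C_n,M_0)$ to $D=\varinjlim(D_n,\Phi_n)$. It is surjective because the systems are exhaustive.

All of the groups involved are torsion-free, so $\Z B_n\otimes W(V_n^1)\otimes\dots\otimes W(V_n^l)$ embeds in $D_n$. By \eqref{eq:Mi}, the restriction of $M_0$ to $C_n$ factors through this group, and hence $\ker\Pi_n\subseteq\ker M_0$. If $c\in C_n$ has image $0$ in $D$, then $\Pi_{n+a}M_0^ac=0$ for some $a$, and so $M_0^{a+1}c=0$. Thus the map to $D$ is also injective.

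We obtain an exact sequence
\[
0\longrightarrow\Z\Lambda^0\xrightarrow{\,1-M_0\,}\Z\Lambda^0\longrightarrow D\longrightarrow0,
\]
and by \eqref{eq:intertwine} the map $M_j$ induces $x_j$ on $D$. The Koszul complex of $1-M_0,\dots,1-M_l$ is the mapping cone of $1-M_0$ acting on the Koszul complex of $1-M_1,\dots,1-M_l$. It is therefore quasi-isomorphic to the Koszul complex of $1-x_1,\dots,1-x_l$ on $D$. Homology commutes with direct limits, and the result follows.
\end{proof}

\section{Realization}\label{sec:real}

We now choose the modules, the diagram and the maps. For an $R$-module $N$, write $H_0(N)$ and $H_1(N)$ for the cokernel and kernel of $1-x$.

\begin{lemma}\label{lem:modules}
Let $G$ and $F$ be countable abelian groups, with $F$ torsion-free. There are countable $R$-modules $N(G)$ and $S(F)$, both torsion-free as groups, such that
\[
H_0(N(G))=G,\quad H_1(N(G))=0,\qquad H_0(S(F))=0,\quad H_1(S(F))=F.
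\]
\end{lemma}

\begin{proof}
Let $\delta$ be an endomorphism of a countable torsion-free abelian group $Q$. Let $N$ be the limit of the stationary system $(Q,1-\delta)$, and let $x$ act as the automorphism induced by $1-\delta$. Then $N$ is torsion-free. Direct limits are exact, and $1-\delta$ induces the identity on $\ker\delta$ and $\operatorname{coker}\delta$. So $H_0(N)=\operatorname{coker}\delta$ and $H_1(N)=\ker\delta$.

For $N(G)$, choose a surjection from $Q=\bigoplus_\N\Z$ onto $G$ whose kernel has infinite rank, and let $\delta$ be an isomorphism of $Q$ onto that kernel. For $S(F)$, let $\delta$ be the backward shift on $\bigoplus_\N F$.
\end{proof}

Both the large polynomials and the labels multiply the connecting maps by large integers. To avoid making the limit divisible, we use two kinds of edges with coprime multiplicities.

\begin{theorem}\label{thm:realH}
Let $G_0$ and $G_1$ be countable abelian groups, and let $T$ be the torsion subgroup of $G_0$. Suppose that $G_0/T$ is given the structure of a noncyclic simple dimension group. Let $G_0^+$ consist of $0$ and the elements whose image in $G_0/T$ is positive and nonzero. Suppose that $l=2$, or that $l=1$ and $G_1$ is torsion-free. Then there is a merger $\Lambda$ of rank $l+1$ such that
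\[
H_0(\Lambda)\cong G_0,\qquad H_1(\Lambda)\cong G_1,\qquad H_p(\Lambda)=0\quad(p\ge2).
\]
Moreover, the classes of the vertices are nonzero and generate the monoid $G_0^+$.
\end{theorem}

\begin{proof}
By \cite{EHS} and simplicity, $G_0/T$ is the limit of a sequence of simplicial groups whose connecting matrices have strictly positive entries. Since it is not cyclic, the entries of the matrix from a fixed level to a later level tend to infinity with the later level. For each generator $b$ in each level, fix a lift $g_b\in G_0$ of its image in $G_0/T$. Also fix one generator $*$ in each level. The sets $B_n$ will be a subsequence of these levels. Write $M(b,b')$ for the multiplicity from $b\in B_n$ to $b'\in B_{n+1}$, and put
\[
\eta(b)=g_b-\sum_{b'\in B_{n+1}}M(b,b')g_{b'}\in T.
\]
We give the proof for $l=2$, and indicate the changes for $l=1$ at the end.

\smallskip
\emph{Step 1: The modules.} Put $N_1=N(T)\oplus N(G_1)$ and $N_2=S(\Z)$. Then $1-x$ is injective on $E_1$, with cokernel
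\[
L=\Z\oplus T\oplus G_1.
\]
Since $E_2$ is torsion-free, the Koszul homology of $E_1\otimes E_2$ is that of $1-x_2$ on $L\otimes E_2$. On $L\otimes R$ this map is injective with cokernel $L$. On $L\otimes N_2$ it is surjective with kernel $L$, because the exact sequence $0\to\Z\to N_2\to N_2\to0$ consists of torsion-free groups and so remains exact after tensoring with $L$. Hence
\[
H_0(D_n)=\Z B_n\otimes L,\qquad H_1(D_n)=\Z B_n\otimes L,\qquad H_2(D_n)=0.
\]

Let $\epsilon:L\to L$ be the projection onto $\Z$, and let $\chi:E_2\to N_2$ be the projection onto $N_2$. An $R$-linear map $\psi:E_1\to N_1$ induces a map $\psi_*:L\to T\oplus G_1\subseteq L$. For $c\in\Z$, the map $\varphi_{p,\psi}\otimes\varphi_{p,c\chi}$ induces
\begin{equation}\label{eq:induced}
p(1)\big(p(1)\epsilon+\psi_*\big)\ \text{ on }H_0\qquad\text{and}\qquad c\big(p(1)\epsilon+\psi_*\big)\ \text{ on }H_1.
\end{equation}

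\smallskip
\emph{Step 2: The diagram.} Start with any level $B_0$ and with $V_0^1=V_0^2=\{o\}$. Suppose that $B_n$, $V_n^1$ and $V_n^2$ have been chosen. Put $m_1=n+2$ and $m_2=n+3$. For $i=1,2$, choose a polynomial $p_i$ which is large for both windows and such that $q_i=p_i(1)$ is a power of $m_i$. The integers $w_i=m_i^3q_i^2$ are coprime, and there are integers $\alpha_i,\beta_i$ with
\[
\alpha_1m_1^3q_1+\alpha_2m_2^3q_2=1,\qquad \beta_1m_1^3+\beta_2m_2^3=1.
\]
Now choose the level $B_{n+1}$ so that $M(b,b')\ge4w_1+4w_2+w_1w_2$ for all $b,b'$.

Fix $b\in B_n$ and $b'\in B_{n+1}$, and lift $\eta(b)$ to $\tilde\eta\in N(T)$. If $b'=*$, define $R$-linear maps $\psi^0,\psi^1:E_1\to N_1$ by
\[
\psi^0(r,y,y')=(r\tilde\eta+y,\,0),\qquad \psi^1(r,y,y')=(0,\,y').
\]
If $b'\ne*$, put $\psi^0=\psi^1=0$. By an edge of \emph{kind $i$ with data $(\psi,c)$} we mean an edge $f$ with range $b$ and source $b'$ such that
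\[
m_f=m_i,\qquad\varphi_f^1=\varphi_{p_i,\psi},\qquad\varphi_f^2=\varphi_{p_i,c\chi}.
\]
For each $i$ we insert four edges of kind $i$. By \eqref{eq:induced}, their contributions to the $(b,b')$ entry of $\Phi_{n*}$ are as follows.
\[
\begin{array}{c|c|c}
\text{data}&\text{on }H_0&\text{on }H_1\\ \hline
(\alpha_i\psi^0,\,0)&w_i\epsilon+\alpha_im_i^3q_i\psi^0_*&0\\
(\beta_i\psi^1,\,1)&w_i\epsilon+\beta_im_i^3q_i\psi^1_*&m_i^3q_i\epsilon+\beta_im_i^3\psi^1_*\\
(-\beta_i\psi^1,\,0)&w_i\epsilon-\beta_im_i^3q_i\psi^1_*&0\\
(0,\,-1)&w_i\epsilon&-m_i^3q_i\epsilon
\end{array}
\]
The eight edges together contribute $(4w_1+4w_2)\epsilon+\psi_*^0$ on $H_0$ and $\psi_*^1$ on $H_1$. An edge of kind $i$ with data $(0,0)$ contributes $w_i\epsilon$ on $H_0$ and nothing on $H_1$. Every integer which is at least $w_1w_2$ is a nonnegative integer combination of $w_1$ and $w_2$. So, by adding edges with data $(0,0)$, we can arrange that the $(b,b')$ entry of $\Phi_{n*}$ is
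\begin{equation}\label{eq:target}
M(b,b')\epsilon+\psi^0_*\ \text{ on }H_0\qquad\text{and}\qquad\psi^1_*\ \text{ on }H_1.
\end{equation}

Lemma \ref{lem:lift} provides lifts $\theta_f^j$ for all of these edges. Fix once and for all enumerations of $E_j$ and of its subset $\V_j$ from Definition \ref{def:window}. Choose windows $V_{n+1}^j$ so large that
\begin{itemize}
\item each new lift $\theta_f^j$ takes values in $\Z V_{n+1}^j$;
\item $V_{n+1}^j$ contains the first $n$ elements of $\V_j$;
\item $\pi(\Z V^j_{n+1})$ contains $\varphi^j_{f_a}\cdots\varphi^j_{f_1}(y)$ whenever $y$ is among the first $n$ elements of $E_j$ and $f_1\cdots f_a$ is a path with source in $B_{n+1}$.
\end{itemize}
These are finitely many conditions. The recursion produces two exhaustive splitting systems. Let $\Lambda$ be their merger.

\smallskip
\emph{Step 3: The homology.} We apply Theorem \ref{thm:mergeH}. It gives $H_p(\Lambda)=0$ for $p\ge2$. By \eqref{eq:target}, the connecting map on $H_1$ sends $b\otimes(a,t,g)$ to $*\otimes(0,0,g)$, so $H_1(\Lambda)\cong G_1$. The connecting map on $H_0$ is
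\[
b\otimes(a,t,g)\longmapsto\sum_{b'}b'\otimes\big(aM(b,b'),0,0\big)+*\otimes\big(0,a\eta(b)+t,0\big).
\]
The maps $\kappa_n:\Z B_n\otimes L\to G_0$ given by $\kappa_n(b\otimes(a,t,g))=ag_b+t$ are compatible with it, and their images exhaust $G_0$. Suppose that $\kappa_n(y)=0$. The component of $y$ in $\Z B_n$ has image $0$ in $G_0/T$, so it vanishes at some later level. At that level the image of $y$ has the form $*\otimes(0,t,0)$, and $t=\kappa_n(y)=0$. Hence $H_0(\Lambda)\cong G_0$.

\smallskip
\emph{Step 4: The positive cone.} The class of a vertex over $b$ lies in $g_b+T$, so it is a nonzero element of $G_0^+$. Conversely, every nonzero element of $G_0^+$ is a sum of elements of the form $g_b+t$ with $t\in T$. Fix such an element, and lift $t$ to $\tilde t\in N(T)$. Choose a level $n$ beyond that of $b$ such that $(1,\tilde t,0)\in V_n^1$. The vertex $(b,o,o)$ has class $g_b$. Applying a power of $M_0$ writes this class as a sum of classes of vertices in level $n$, and by (L2) one of those vertices has the form $(b',o,o)$. Replacing it by $(b',(1,\tilde t,0),o)$ gives $g_b+t$.

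\smallskip
\emph{The case $l=1$.} Put $N_1=N(T)\oplus S(G_1)$, so that $H_0(E_1)=\Z\oplus T$ and $H_1(E_1)=G_1$. Choose $m_i$, $p_i$ and $q_i$ as before. Put $w_i=m_i^2q_i$, choose $\beta_i$ with $\beta_1m_1^2+\beta_2m_2^2=1$, and choose $B_{n+1}$ by the same inequality. Define $\psi^0$ and $\psi^1$ by the same formulas. In place of the eight edges above, use one edge of each modulus $m_i$, with the map $\varphi_{p_i,\beta_i(\psi^0+\psi^1)}$. These two edges contribute $(w_1+w_2)\epsilon+\psi^0_*$ on $H_0$ and $\psi^1_*$ on $H_1$. Adding edges with modulus $m_i$ and map $\varphi_{p_i,0}$ gives \eqref{eq:target} again. The rest of the proof is the same, with the absent summands omitted.
\end{proof}

\begin{theorem}\label{thm:realME}
Let $A$ be stably finite and classifiable, with real rank zero. Suppose that $k=3$, or that $k=2$ and $K_1(A)$ is torsion-free. Then there is a principal $k$-graph $\Lambda$ such that $C^*(\Lambda)$ is Morita equivalent to $A$ and the classes $[p_v]$ generate the monoid $K_0(C^*(\Lambda))^+$.
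\end{theorem}

\begin{proof}
After passing to a corner we may assume that $A$ is unital. Put $G_i=K_i(A)$. By Theorem \ref{thm:class}(1) and Remark \ref{rmk:rr0}, the hypotheses of Theorem \ref{thm:realH} hold with $l=k-1$ and $G_0^+=K_0(A)^+$. Let $\Lambda$ be the resulting merger, and put $A'=PC^*(\Lambda)P$. By Theorem \ref{thm:mergeClass}, this is a full corner and is classifiable. Theorem \ref{thm:evans} and the comment after it identify $K_i(A')$ with $G_i$ in such a way that the $[p_v]$ are nonzero and generate $G_0^+$. In particular $u=[P]$ is a nonzero element of $G_0^+$. Replacing $A$ by a corner of $A\otimes\K$, we may assume that $[1_A]=u$.

Let $\Sigma$ be the state space of $(G_0,G_0^+,u)$, which is $\Tr(A)$ by Remark \ref{rmk:rr0}. A tracial state on $A'$ is nonnegative on the classes $[p_v]$, so the pairing gives a continuous affine map $\Tr(A')\to\Sigma$.

Since $\Lambda$ is principal, a tracial state on $A'$ is determined by its values on the projections $t_\lambda t_\lambda^*\le P$. So this map is injective. If $\omega\in\Sigma$, then $g(v)=\omega([p_v])$ is strictly positive and satisfies $g(v)=\sum_{\lambda\in v\Lambda^n}g(s(\lambda))$. Every such function comes from a densely defined lower semicontinuous trace $\tau$ on $C^*(\Lambda)$ with $\tau(p_v)=g(v)$ \cite{PRS}. The restriction of $\tau$ to $A'$ is a tracial state which induces $\omega$. So the map is an affine homeomorphism.

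In particular the simple algebra $A'$ has a tracial state, and so it is stably finite. We have shown that $A$ and $A'$ have isomorphic invariants, so $A\cong A'$ by Theorem \ref{thm:class}(2). Finally, $K_0(A')^+=G_0^+$ by Theorem \ref{thm:class}(1).
\end{proof}

\section{Minimal Rank}\label{sec:rank}

In this section we show that the third color in Theorem \ref{thm:realME} cannot be avoided. The argument needs neither real rank zero nor classifiability.

\begin{theorem}\label{thm:obstruction}
If $\Lambda$ is a $2$-graph such that $C^*(\Lambda)$ is simple and stably finite, then $K_1(C^*(\Lambda))$ is torsion-free.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:evans}, $K_1(C^*(\Lambda))\cong H_1(\Lambda)$. The boundaries in degree $1$ are the pairs $\partial c=(-(1-M_1)c,\,(1-M_0)c)$ with $c\in\Z\Lambda^0$. Suppose that $H_1(\Lambda)$ has torsion. Then there are a prime $q$, a cycle $y$ which is not a boundary, and an element $c$ with $qy=\partial c$. The element $c$ is not divisible by $q$, since otherwise $y=\partial(c/q)$. So
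\[
Y=\{v\in\Lambda^0:q\nmid c(v)\}
\]
is finite and nonempty. Moreover, $M_ic\equiv c$ modulo $q$ for $i=0,1$.

Fix a color $i$ and a vertex $v_0\in Y$. The congruence shows that each vertex of $Y$ is the source of an edge of color $i$ whose range lies in $Y$. So there are edges $f_0,f_1,\dots$ of color $i$ with $s(f_a)=v_a$ and $r(f_a)=v_{a+1}\in Y$. Since $Y$ is finite, some segment of this sequence is a cycle.

Let $v$ be a vertex on that cycle, and let $\mu$ be the cycle based at $v$. Then $t_\mu^*t_\mu=p_v\ge t_\mu t_\mu^*$. As $p_v$ is finite, we have $t_\mu t_\mu^*=p_v$, and so $v\Lambda^{d(\mu)}=\{\mu\}$. Since $\Lambda$ is source-free, the only edge of color $i$ with range $v$ is the one on the cycle. Working backward along the sequence $(f_a)$, we find that $v_0$ itself lies on the cycle.

Thus every vertex of $Y$ receives exactly one edge of each color, the source of that edge lies in $Y$, and the vertex lies on a cycle of each color. For $v\in Y$, the open set $Z(v)$ therefore consists of a single path $\xi$, and $\sigma^{ae_0}\xi=\xi$ for some $a\geq1$. This is impossible, because a $k$-graph with simple $C^*$-algebra has no vertex $v$ and degrees $m\neq n$ such that $\sigma^m=\sigma^n$ on $Z(v)$ \cite{RS}.
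\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a stably finite classifiable $C^*$-algebra of real rank zero, and put
\[
k(A)=\begin{cases}1&\text{if $A$ is AF,}\\ 2&\text{if $A$ is not AF and $K_1(A)$ is torsion-free,}\\ 3&\text{if $K_1(A)$ has torsion.}\end{cases}
\]
Then $A$ is Morita equivalent to the $C^*$-algebra of a row-finite, source-free $k$-graph if and only if $k\ge k(A)$. In that case the $k$-graph can be chosen to be principal.
\end{theorem}

\begin{proof}
A simple, stably finite $1$-graph algebra is AF \cite{KPR}. Together with Theorem \ref{thm:obstruction}, this shows that $k\ge k(A)$ is necessary.

An AF algebra is Morita equivalent to the graph algebra of its Bratteli diagram \cite{Drinen}, which is a principal $1$-graph. Together with Theorem \ref{thm:realME}, this gives a principal model of rank $k(A)$. To raise the rank by one, take the Cartesian product with the $1$-graph $0\leftarrow1\leftarrow2\leftarrow\cdots$. The product is again principal, and its $C^*$-algebra is the tensor product of the original one with $\K$ \cite[Corollary 3.5]{KP}.
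\end{proof}

\begin{examples}\mbox{}
\begin{enumerate}
\item Every unital, infinite-dimensional simple A$\mathbb T$ algebra of real rank zero is Morita equivalent to a $2$-graph algebra. This includes the crossed product of any minimal homeomorphism of the Cantor set. There $K_1=\Z$, so the rank-2 Bratteli diagrams of \cite{PRRS} are not available unless $K_0$ has rank one.
\item By \cite{EG}, there is a stably finite classifiable algebra of real rank zero with $K_0=\mathbb Q$ and $K_1=\Z/2\Z$. It is Morita equivalent to a $3$-graph algebra, but not to any $2$-graph algebra.
\item Stable finiteness is needed in Theorem \ref{thm:obstruction}. The simple $2$-graph algebra $\mathcal O_3\otimes\mathcal O_3$ has $K_1=\Z/2\Z$.
\end{enumerate}
\end{examples}

\section{Diagonals}\label{sec:diag}

By Kumjian's theorem \cite{Kumjian}, the $C^*$-diagonals in separable $C^*$-algebras are the inclusions of $C_0(\G^{(0)})$ in the reduced $C^*$-algebras of twists over principal \'etale groupoids $\G$. Our $k$-graphs are principal, and their vertices account for the whole positive cone of $K_0$. This lets us pass from Morita equivalence to isomorphism.

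\begin{theorem}\label{thm:diagonal}
For a stably finite classifiable $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ has real rank zero.
\item $A$ is Morita equivalent to the $C^*$-algebra of a principal $k$-graph for some $k$.
\item $A\cong C^*(\G)$ for a minimal, principal, amenable, ample Hausdorff groupoid $\G$.
\item $A$ has a $C^*$-diagonal with totally disconnected spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Theorem \ref{thm:realME} gives a $k$-graph $\Lambda$ as in (2), and we use it to prove (3). Let $\mathcal H$ be the product of $\G_\Lambda$ with the full equivalence relation on $\N$. Then $C^*(\mathcal H)=C^*(\Lambda)\otimes\K\cong A\otimes\K$, so we may regard $A$ as a hereditary subalgebra of $C^*(\mathcal H)$. By \cite{BP}, there are mutually orthogonal projections $q_n\in A$ whose partial sums form an approximate unit.

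Each $[q_n]$ is a finite sum of classes $[p_v]$. So there are disjoint compact open sets $U_n\subseteq\Lambda^\infty\times\N$, each a finite union of sets $Z(v)\times\{i\}$, with $[1_{U_n}]=[q_n]$. By stable rank one there are partial isometries $y_n$ with $y_n^*y_n=q_n$ and $y_ny_n^*=1_{U_n}$. Conjugation by the partial sums of the $y_n$ gives compatible isomorphisms between corners. These extend to an isomorphism from $A$ onto the hereditary subalgebra generated by $C_0(U)$, where $U=\bigcup_nU_n$. That subalgebra is $C^*(\mathcal H|_U)$, and $\mathcal H|_U$ has the properties listed in (3).

Condition (3) implies (4). If (4) implies (1), then so does (2), since $C^*(\Lambda)$ satisfies (4) when $\Lambda$ is principal. It remains to show that (4) implies (1).

After cutting down by a nonzero projection in the diagonal, we may assume that $A$ is unital and that the diagonal is $C(X)$. The associated groupoid is minimal because $A$ is simple, and its orbits are infinite because $A$ is infinite-dimensional. Fix a clopen set $Y\subseteq X$ and integers $m,n\ge1$. Some nonempty clopen set $O$ has $n$ disjoint translates under compact open bisections, so $\mu(O)\le1/n$ for every invariant probability measure $\mu$. By minimality and compactness, $Y$ is a finite disjoint union of clopen sets, each of which a compact open bisection carries into $O$. Let $h\in C(X,\Z)$ be the sum of the indicator functions of their images. Then $h$ is supported in $O$ and $\int h\,d\mu=\mu(Y)$, so
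\[
\Big|\int\lfloor h/m\rfloor\,d\mu-\frac{\mu(Y)}m\Big|\le\frac1n
\]
for every invariant probability measure $\mu$. The function $\lfloor h/m\rfloor$ is a sum of projections. Letting $n\to\infty$, we see that the closure of $\rho(K_0(A))$ contains $\rho([1_Y])/m$. This closure is a group, so it contains the function $\tau\mapsto\tau(a)$ for every self-adjoint $a\in C(X)$. Every tracial state factors through the expectation onto $C(X)$, so these functions are dense in $\Aff(\Tr(A))$. Theorem \ref{thm:class}(1) now shows that $A$ has real rank zero.
\end{proof}

\begin{thebibliography}{CETWW21}

\bibitem[BKR92]{BKR} B.~Blackadar, A.~Kumjian, and M.~R\o rdam, \emph{Approximately central matrix units and the structure of noncommutative tori}, $K$-Theory \textbf{6} (1992).

\bibitem[BP91]{BP} L.~G. Brown and G.~K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991).

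\bibitem[CETWW21]{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter, \emph{Nuclear dimension of simple $C^*$-algebras}, Invent. Math. \textbf{224} (2021).

\bibitem[CFH20]{CFH} L.~O. Clark, J.~Fletcher, and A.~an Huef, \emph{All classifiable Kirchberg algebras are $C^*$-algebras of ample groupoids}, Expo. Math. \textbf{38} (2020).

\bibitem[DPS24]{DPS} R.~J. Deeley, I.~F. Putnam, and K.~R. Strung, \emph{Classifiable $C^*$-algebras from minimal $\Z$-actions and their orbit-breaking subalgebras}, Math. Ann. \textbf{388} (2024).

\bibitem[Dri00]{Drinen} D.~Drinen, \emph{Viewing AF-algebras as graph algebras}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem[EFG+20]{moves} C.~Eckhardt, K.~Fieldhouse, D.~Gent, E.~Gillaspy, I.~Gonzales, and D.~Pask, \emph{Moves on $k$-graphs preserving Morita equivalence}, arXiv:2006.13441.

\bibitem[EHS80]{EHS} E.~G. Effros, D.~E. Handelman, and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980).

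\bibitem[EG96]{EG} G.~A. Elliott and G.~Gong, \emph{On the classification of $C^*$-algebras of real rank zero, II}, Ann. of Math. \textbf{144} (1996).

\bibitem[EGLN15]{EGLN} G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu, \emph{On the classification of simple amenable $C^*$-algebras with finite decomposition rank, II}, arXiv:1507.03437.

\bibitem[Eva08]{Evans} D.~G. Evans, \emph{On the $K$-theory of higher rank graph $C^*$-algebras}, New York J. Math. \textbf{14} (2008).

\bibitem[ES12]{ES} D.~G. Evans and A.~Sims, \emph{When is the Cuntz--Krieger algebra of a higher-rank graph approximately finite-dimensional?}, J. Funct. Anal. \textbf{263} (2012).

\bibitem[GLN20]{GLN} G.~Gong, H.~Lin, and Z.~Niu, \emph{A classification of finite simple amenable $\mathcal Z$-stable $C^*$-algebras, I and II}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{42} (2020).

\bibitem[Goo86]{Goodearl} K.~R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Amer. Math. Soc., 1986.

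\bibitem[HRSW13]{HRSW} R.~Hazlewood, I.~Raeburn, A.~Sims, and S.~B.~G. Webster, \emph{Remarks on some fundamental results about higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{56} (2013).

\bibitem[Kum86]{Kumjian} A.~Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986).

\bibitem[KP00]{KP} A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000).

\bibitem[KPR98]{KPR} A.~Kumjian, D.~Pask, and I.~Raeburn, \emph{Cuntz--Krieger algebras of directed graphs}, Pacific J. Math. \textbf{184} (1998).

\bibitem[KPS08]{KPS} A.~Kumjian, D.~Pask, and A.~Sims, \emph{$C^*$-algebras associated to coverings of $k$-graphs}, Doc. Math. \textbf{13} (2008).

\bibitem[Li20]{Li} X.~Li, \emph{Every classifiable simple $C^*$-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020).

\bibitem[Pas26]{Pask} D.~Pask, \emph{Nuclear dimension, pure infiniteness and real rank for higher rank graph $C^*$-algebras}, arXiv:2607.27691.

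\bibitem[PRRS06]{PRRS} D.~Pask, I.~Raeburn, M.~R\o rdam, and A.~Sims, \emph{Rank-two graphs whose $C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006).

\bibitem[PRS08]{PRS} D.~Pask, A.~Rennie, and A.~Sims, \emph{The noncommutative geometry of $k$-graph $C^*$-algebras}, J. $K$-Theory \textbf{1} (2008).

\bibitem[Put18]{Putnam} I.~F. Putnam, \emph{Some classifiable groupoid $C^*$-algebras with prescribed $K$-theory}, Math. Ann. \textbf{370} (2018).

\bibitem[Ren80]{Renault} J.~Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem[RS07]{RS} D.~I. Robertson and A.~Sims, \emph{Simplicity of $C^*$-algebras associated to higher-rank graphs}, Bull. Lond. Math. Soc. \textbf{39} (2007).

\bibitem[R\o r95]{Rordam95} M.~R\o rdam, \emph{Classification of certain infinite simple $C^*$-algebras}, J. Funct. Anal. \textbf{131} (1995).

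\bibitem[R\o r04]{Rordam04} M.~R\o rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem[Spi07]{Spielberg} J.~Spielberg, \emph{Graph-based models for Kirchberg algebras}, J. Operator Theory \textbf{57} (2007).

\bibitem[TWW17]{TWW} A.~Tikuisis, S.~White, and W.~Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. \textbf{185} (2017).

\bibitem[TW08]{TW} A.~S. Toms and W.~Winter, \emph{$\mathcal Z$-stable ASH algebras}, Canad. J. Math. \textbf{60} (2008).

\end{thebibliography}

\end{document}
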